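\documentclass[peerreview, draftcls, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb,algorithmic,algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Polynomial-Size Lift-and-Project Does Not Improve the Threshold of Linear Programming Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear programming (LP) decoding optimizes over a relaxation of the codeword polytope. This relaxation can be tightened by lift-and-project methods, redundant parity checks, or auxiliary variables. Feldman \emph{et al.} and Arora \emph{et al.} asked whether lift-and-project hierarchies improve the decoder. For random $(d_v,d_c)$-regular low-density parity-check (LDPC) codes, these hierarchies are known to correct at most an $O(1/d_c)$ fraction of errors. That bound leaves room for a constant-factor gain, and it is vacuous for the $(3,6)$ ensemble.

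This paper shows that polynomial-size LP hierarchies give no gain in threshold. For all degrees $3\le d_v<d_c$, on both the binary symmetric and the Gaussian channel, $o(\log n)$ rounds of the Sherali--Adams or Lov\'asz--Schrijver hierarchy leave the threshold exactly equal to that of the basic LP decoder. The same holds after adding all redundant parity checks and any number of auxiliary parities, provided that each local constraint has dimension $o(\log n)$. The reason is geometric: every point of the fundamental polytope lies within $\ell_1$ distance $o(n)$ of the tightened polytope. The proof brings small sets of parity checks into triangular form by peeling, as in erasure decoding.
\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes \cite{Gallager} of large degree come close to capacity under maximum-likelihood (ML) decoding. For random regular codes, the known efficient decoders fall well short of this performance. Linear programming (LP) decoding \cite{Feldman} is one such decoder. It replaces the codeword polytope by the larger \emph{fundamental polytope}, which enforces each parity check separately. It corrects a constant fraction of errors on good expanders \cite{FMSSW}, and it tolerates crossover probability $0.05$ on $(3,6)$-regular codes of large girth \cite{ADS}.

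Unlike message passing, LP decoding can be strengthened in a systematic way. One can add redundant parity checks \cite{Feldman}, \cite{TS}, \cite{ZS}, or apply the lift-and-project methods of Lov\'asz and Schrijver \cite{LS} and Sherali and Adams \cite{SA}. Any fixed number of rounds of these methods gives a linear program of polynomial size, and $n$ rounds give ML decoding. Feldman \emph{et al.} \cite{Feldman} and Arora \emph{et al.} \cite{ADS} asked whether such hierarchies improve the performance of the decoder.

The closest earlier work is that of Ghazi and Lee \cite{GL}. They proved that a linear number of Sherali--Adams rounds cannot correct more than about a $1/(d_c-3)$ fraction of errors for odd $d_c\ge5$, or $1/(d_c-4)$ for even $d_c\ge 6$. They obtained a similar bound for the Lasserre hierarchy for infinitely many $d_c$. These bounds rule out approaching capacity at large degrees, but they do not decide whether the threshold improves. For $d_c=6$, for instance, the bound is $1/2$. Bazzi and Audah \cite{BA} proved that redundant checks alone do not improve the threshold on the binary symmetric channel (BSC), for graphs that satisfy a rigidity condition and have sufficiently large expansion.

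In this paper, we settle the threshold question for LP hierarchies of polynomial size. We define a relaxation $\cP_t$ that requires consistency on \emph{every} $t$-dimensional space of parities of the code. It is at least as tight as $t-d_c$ rounds of either LP hierarchy, and it satisfies all redundant checks. We prove that, for random regular codes with $3\le d_v<d_c$ and $2\le t=o(\log n)$, its threshold equals that of the basic LP decoder, on the BSC and on the additive white Gaussian noise (AWGN) channel. We do not treat semidefinite hierarchies, or more than logarithmically many rounds.

Our starting point is an idea of Taghavi, Shokrollahi, and Siegel \cite{TSS}. They connected LP decoding to erasure decoding by showing that the columns which govern an integral LP solution can be made triangular by peeling. Building on the encoder of \cite{RU}, they used such triangular sets to precondition an LP solver. We use them to construct feasible points. Every small set of checks can be peeled, and this turns a pseudocodeword into almost consistent distributions on small sets of bits. A triangular form with a bounded number of layers then shows that long parities are almost unbiased.

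Several other tools are borrowed. Our local distributions have the Bethe form \cite{YFW}. Closures and decompositions into long paths are standard in hierarchy lower bounds \cite{ABLT}, \cite{CMM}, \cite{BGMT}, and the repair of small inconsistencies by adding noise follows \cite{RS}. Ghosh and Tulsiani \cite{GT} showed that integrality gaps of the basic LP for constraint satisfaction extend to many Sherali--Adams rounds. There the instance is built for the purpose and constraints may be violated, while here the code is given and every check must hold exactly.

Section II reviews LP decoding and defines $\cP_t$. Section III collects properties of random Tanner graphs. Section IV lifts points of the fundamental polytope to $\cP_t$, Section V deduces the equality of thresholds, and Section VI concludes the paper.

\section{LP Decoding and Its Tightenings}
\subsection{Notation}
The degrees $3\le d_v<d_c$ are fixed, and all constants may depend on them. The block length $n$ is assumed to be sufficiently large, and logarithms are natural. The code $\cC\subseteq\{0,1\}^n$ is defined by a simple $(d_v,d_c)$-regular Tanner graph with $n$ variable nodes and $m=nd_v/d_c$ check nodes. We write $\cN(\cdot)$ for the neighborhood of a node or of a set of nodes.

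Sets of variables are added modulo 2. For a set $\cA$ of checks, $\partial\cA$ is the set of variables with an odd number of neighbors in $\cA$. The sets $\partial\cA$ are the \emph{dual codewords}. A variable is \emph{private} in $\cA$ if it has exactly one neighbor in $\cA$.

For a set $\cS$ of variables and $u\in\{0,1\}^n$, let $\chi_\cS(u)=(-1)^{\sum_{i\in\cS}u_i}$, and write $\chi_i=\chi_{\{i\}}$. The restriction of $\chi_\cS$ to $\cC$ is called a \emph{parity}. Two sets define the same parity if and only if their sum is a dual codeword. The parities form a group $\cG$ under multiplication. For each $\phi\in\cG$, we fix a smallest set $\cS_\phi$ that defines it, and put $|\phi|=|\cS_\phi|$.

\subsection{LP Relaxation of Maximum-Likelihood Decoding}
The fundamental polytope $\cP$ consists of the points $x\in[0,1]^n$ that satisfy the parity inequalities
\begin{equation}\label{eq:parity}
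\sum_{i\in\cV}(1-x_i)+\sum_{i\in\cN(j)\setminus\cV}x_i\ge1
\end{equation}
for every check $j$ and every $\cV\subseteq\cN(j)$ of odd size. Equivalently, for every $j$ there is a distribution on the even-weight words in $\{0,1\}^{\cN(j)}$ whose mean is the restriction of $x$ \cite{Jeroslow}, \cite{Feldman}.

Bits $0$ and $1$ are transmitted as $+1$ and $-1$. The \emph{noise level} $p$ is the crossover probability $p\in(0,1/2)$ of the BSC, or the noise standard deviation of the AWGN channel. In both cases, the vector of log-likelihood ratios is a positive multiple of the received vector $y$. The decoder based on a relaxation minimizes $y^Tx$ over that relaxation. It \emph{fails} unless the transmitted codeword is the unique minimizer. For a sequence of codes, its \emph{threshold} is the supremum of the noise levels at which the failure probability tends to zero.

\subsection{A Hierarchy of Tightened Relaxations}
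\begin{definition}
A function $L:\cG\to\mathbb{R}$ is \emph{$t$-consistent} if, for every subgroup $\cU\subseteq\cG$ of order at most $2^t$, there is a distribution on $\cC$ under which every $\phi\in\cU$ has mean $L(\phi)$. The polytope $\cP_t$ consists of the points $x$ with $x_i=(1-L(\chi_i))/2$ for all $i$, where $L$ is $t$-consistent.
\end{definition}

The polytopes $\cP_t$ decrease with $t$ and contain all codewords. Replacing $L(\phi)$ by $L(\phi)\phi(c)$, for $c\in\cC$, shows that $\cP_t$ is symmetric under the addition of codewords. The same is true of $\cP$ \cite{Feldman}, so we assume that the all-zeroes codeword is transmitted.

The next lemma shows that $\cP_t$ is at least as tight as the usual improvements of LP decoding. A \emph{linear realization} of $\cC$ is a system of local linear constraints, on the code bits and on auxiliary bits, whose solution space projects onto $\cC$ \cite{Forney}. Its LP relaxation asks for a distribution on the solutions of each local constraint, with agreement on shared bits.

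\begin{lemma}\label{lem:dom}
Let $t\ge2$ and $x\in\cP_t$.
\begin{enumerate}
\item[a)] $x$ satisfies the parity inequalities of every dual codeword. In particular, $\cP_t\subseteq\cP$.
\item[b)] If $t\ge k+d_c$, then $x$ survives $k$ rounds of the Sherali--Adams and Lov\'asz--Schrijver hierarchies applied to $\cP$.
\item[c)] $x$ belongs to the LP relaxation of every linear realization of $\cC$ in which each local constraint has at most $2^t$ solutions.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Let $\{i_1,\ldots,i_s\}$ be a dual codeword and let $\phi_k=\chi_{i_1}\cdots\chi_{i_k}$, so that $\phi_0=\phi_s=1$. Each triple $(\phi_{k-1},\chi_{i_k},\phi_k)$ lies in a subgroup of order at most $4$, and so it has a joint distribution with the means given by $L$. Consecutive triples agree on the law of their common member. Joining them into a Markov chain gives a distribution on even-weight words with means $x_{i_1},\ldots,x_{i_s}$.

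b) Give the monomial $\prod_{i\in\cS}x_i$ the value obtained by expanding $\prod_{i\in\cS}(1-\chi_i)/2$ and applying $L$ linearly. A Sherali--Adams constraint of round $k$ involves at most $k+d_c$ coordinates. It is therefore an average of inequalities that hold at codewords. The Sherali--Adams relaxation is contained in the Lov\'asz--Schrijver relaxation \cite{Laurent}.

c) Choose a linear map that extends each codeword to a solution of the realization. The bits of each local constraint then become parities, and they generate a subgroup of order at most $2^t$. This gives a distribution for each constraint. The law of any set of shared bits is determined by $L$ through Fourier inversion, so these distributions agree.
\end{IEEEproof}

\section{Properties of Random Tanner Graphs}
\subsection{Typical Graphs}
Let $B=2e\,d_c2^{d_c}$ and $K=4\log(2B)$.

\begin{definition}
A Tanner graph is \emph{typical} if it has the following properties.
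\begin{enumerate}
\item[T1)] Any $v\le n/d_c^2$ nodes span at most $v+Kv/\log(n/v)$ edges.
\item[T2)] At most $\sqrt n$ variables belong to a set of $v\le(\log n)/K$ nodes that spans at least $v$ edges.
\item[T3)] Every dual codeword of weight $s\le\sqrt n$ equals $\partial\cA$ for some $\cA$ with $|\cA|\le0.9s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typ}
A uniformly random $(d_v,d_c)$-regular Tanner graph is typical with probability $1-o(1)$.
\end{lemma}

The proof is given in the Appendix. From now on, the graph is assumed to be typical. By T3, no dual codeword has weight $1$ or $2$, so $\cS_{\chi_i}=\{i\}$ for every $i$.

Let $\alpha=e^{-8K}/(d_c+1)$. By T1, a set of $v\le(d_c+1)\alpha n$ nodes spans at most $9v/8$ edges. We use this in two ways.

\begin{corollary}\label{cor:exp}
Every set $\cS$ of at most $\alpha n$ variables has $|\cN(\cS)|\ge\frac59d_v|\cS|$. Every set $\cA$ of at most $\alpha n$ checks has at least $\frac{10}9|\cA|$ private variables.
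\end{corollary}
\begin{IEEEproof}
The edge bound gives $|\cN(\cS)|\ge(\frac89d_v-1)|\cS|$ and $|\cN(\cA)|\ge(\frac89d_c-1)|\cA|$. The number of private variables is at least $2|\cN(\cA)|-d_c|\cA|\ge(\frac79d_c-2)|\cA|$. Now use $d_v\ge3$ and $d_c\ge4$.
\end{IEEEproof}

\subsection{Closures}
Fix $\eta\in(0,1/2)$, and set
\[
D=\Big\lfloor\frac{\log n}{4K(d_c+1)}\Big\rfloor,\qquad
\ell=\Big\lfloor\frac{D-5}{3}\Big\rfloor,\qquad
\varepsilon=\frac2\eta\Big(1-\frac\eta2\Big)^{\ell}.
\]
Since $\ell$ grows linearly with $\log n$, there is a constant $\omega=\omega(\eta)\in(0,1/6)$ with $\varepsilon\le n^{-4\omega}$. Put $n_0=n^{2\omega}$.

The \emph{excess} of a set $\cA$ of checks over a set $\cS$ of variables is
\[
\ex(\cA,\cS)=(d_c-1)|\cA|-|\cN(\cA)\setminus\cS|.
\]
For disjoint $\cA$ and $\cB$, we have
\begin{equation}\label{eq:add}
\ex(\cA\cup\cB,\cS)=\ex(\cA,\cS)+\ex(\cB,\cS\cup\cN(\cA)).
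\end{equation}
The quantity $\ex(\cA,\emptyset)$ is the number of edges minus the number of nodes in the subgraph on $\cA\cup\cN(\cA)$. If $|\cA|\le n_0$, this subgraph has at most $\sqrt n$ nodes, and T1 gives
\begin{equation}\label{eq:sparse}
\ex(\cA,\emptyset)\le\frac{|\cA|}{2D}.
\end{equation}

Call a variable \emph{free} for $(\cA,\cS)$ if it is private in $\cA$ and is not in $\cS$. The \emph{reduced graph} of $(\cA,\cS)$ is obtained from the subgraph on $\cA\cup\cN(\cA)$ as follows. Free variables are deleted together with their edges. Variables in $\cS$ are deleted, but their edges are kept as \emph{loose edges}, which count toward the degrees of the checks. Every remaining variable has degree at least $2$. The number of edges minus the number of nodes is $\ex(\cA,\cS)$. Hence, if there are $h$ loose edges, summing over the nodes of the reduced graph gives
\begin{equation}\label{eq:deg}
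h+\sum_v(\deg v-2)=2\,\ex(\cA,\cS).
\end{equation}

\begin{definition}
The \emph{closure} $\cl(\cS)$ is a fixed set $\cA$ of checks that maximizes $\ex(\cA,\cS)-|\cA|/D$ subject to $|\cA|\le n_0$.
\end{definition}

\begin{lemma}\label{lem:cl}
Closures have the following properties.
\begin{enumerate}
\item[a)] $|\cl(\cS)|\le2D|\cS|$.
\item[b)] At most $2|\cS|$ checks of $\cl(\cS)$ have no neighbor that is private in $\cl(\cS)$.
\item[c)] $\cl(\{i\})=\emptyset$ for all but at most $\sqrt n$ variables $i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\cA=\cl(\cS)$. Comparing with the empty set and using (\ref{eq:sparse}), we obtain
\[
\frac{|\cA|}{D}\le\ex(\cA,\cS)\le|\cS|+\frac{|\cA|}{2D}.
\]
This proves a), and it shows that $\ex(\cA,\cS)\le2|\cS|$.

Removing a check with at least $d_c-1$ free neighbors does not lower the excess, so it would raise the objective. Hence all degrees in the reduced graph are at least $2$. A check with no private neighbor has degree $d_c\ge4$, and b) follows from (\ref{eq:deg}).

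If $\cA=\cl(\{i\})$ is nonempty, then $\ex(\cA,\{i\})\ge|\cA|/D>\ex(\cA,\emptyset)$. Thus $i\in\cN(\cA)$ and $\ex(\cA,\emptyset)=\ex(\cA,\{i\})-1\ge0$. The set $\cA\cup\cN(\cA)$ has at most $2D(d_c+1)\le(\log n)/K$ nodes and spans at least as many edges as nodes. Part c) follows from T2.
\end{IEEEproof}

\section{Lifting a Pseudocodeword}
\subsection{Local Distributions}
Fix $x\in\cP$. For each check $j$, take a distribution on the even-weight words on $\cN(j)$ whose mean is the restriction of $x$. Mix it with the uniform distribution on these words, giving the latter weight $\eta$, and call the result $\mu_j$. The marginal of $\mu_j$ at a variable $i$ is the distribution $q_i$ with
\[
q_i(1)=(1-\eta)x_i+\eta/2.
\]
Let $\E_0$ denote expectation over $u\in\{0,1\}^n$ with independent bits $u_i\sim q_i$. Define
\[
f_j(u)=\frac{\mu_j(u_{\cN(j)})}{\prod_{i\in\cN(j)}q_i(u_i)},\qquad
W_\cA=\prod_{j\in\cA}f_j,\qquad
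\pi_\cA(u)=\frac{W_\cA(u)\prod_iq_i(u_i)}{\E_0W_\cA}.
\]
The distribution $\pi_\cA$ is supported on exactly the words that satisfy all checks in $\cA$.

Averaging $f_j$ under $\E_0$ over all of its variables but one gives $1$. Averaging over all but two variables $i,i'$ gives $T_j(u_i,u_{i'})/q_{i'}(u_{i'})$, where $T_j$ is the $2\times2$ matrix of conditional probabilities of $u_{i'}$ given $u_i$ under $\mu_j$. Any two bits of a uniform even-weight word are independent and uniform, so every entry of $T_j$ is at least $\eta/4$.

Consequently, the two rows of a product of $\ell$ such matrices differ by at most $(1-\eta/2)^\ell$ in each entry. Along a path $i_0,j_1,i_1,\ldots,j_\ell,i_\ell$, the distribution $q_{i_\ell}$ is a convex combination of these rows, and its entries are at least $\eta/2$. Therefore
\begin{equation}\label{eq:path}
1-\varepsilon\le\frac{(T_{j_1}\cdots T_{j_\ell})(u_{i_0},u_{i_\ell})}{q_{i_\ell}(u_{i_\ell})}\le1+\varepsilon.
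\end{equation}

\subsection{Connection to Erasure Decoding}
We now show that the checks outside a closure have almost no effect. As in a peeling decoder, they are removed one at a time. When peeling stops, we remove an isolated cycle or a long path, and peeling resumes.

\begin{lemma}\label{lem:peel}
If $\cl(\cS)\subseteq\cA$ and $|\cA|\le n_0$, then
\[
\big|\E_{\pi_\cA}\chi_\cS-\E_{\pi_{\cl(\cS)}}\chi_\cS\big|\le3n^{-2\omega}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\cS'=\cS\cup\cN(\cl(\cS))$. By (\ref{eq:add}) and the definition of the closure, every $\cB\subseteq\cA\setminus\cl(\cS)$ satisfies $\ex(\cB,\cS')\le|\cB|/D$. We claim that for every such $\cB$ there is a number $Z_\cB>0$ with
\begin{equation}\label{eq:claim}
(1-\varepsilon)^{|\cB|}Z_\cB\le\E_0[W_\cB\mid u_{\cS'}]\le(1+\varepsilon)^{|\cB|}Z_\cB
\end{equation}
for all $u_{\cS'}$. We use induction on $|\cB|$, the empty set being trivial. Consider the reduced graph of $(\cB,\cS')$.

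\emph{Case 1: Some check has degree at most $1$.} Its free variables occur in no other factor of $W_\cB$. Averaging over them replaces its factor by $1$, and the induction hypothesis applies.

\emph{Case 2: Some component is a cycle with no loose edges.} The checks of this component share no variable with $\cS'$ or with the rest of $\cB$. They contribute a positive constant factor, and the induction hypothesis applies to the remaining checks.

\emph{Case 3: Neither of the above holds.} Write $E=\ex(\cB,\cS')$. All degrees are at least $2$, so by (\ref{eq:deg}) at most $2E$ nodes have degree $3$ or more. At least $|\cB|-2E>0$ checks therefore have degree $2$.

The nodes of degree $2$ form maximal paths. Each end of such a path is either a loose edge or an edge to a node of higher degree. By (\ref{eq:deg}), the number of paths is at most
\[
\frac12\Big(h+\sum_{\deg v\ge3}\deg v\Big)\le3E.
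\]
Hence $E>0$, and some path contains at least $(|\cB|-2E)/(3E)\ge(D-2)/3\ge\ell+1$ checks.

Let $j_1,\ldots,j_{\ell+1}$ be consecutive checks of this path. Let $i_k$ be the variable between $j_k$ and $j_{k+1}$, and let $i_0$ be the other non-free neighbor of $j_1$. Average over $i_1,\ldots,i_{\ell-1}$ and over the free variables of $j_1,\ldots,j_\ell$. These variables are outside $\cS'$ and occur in no other factor. The product $f_{j_1}\cdots f_{j_\ell}$ is thereby replaced by the ratio in (\ref{eq:path}). The remaining factors are nonnegative, so the induction hypothesis yields (\ref{eq:claim}).

Finally, take $\cB=\cA\setminus\cl(\cS)$. Both $W_{\cl(\cS)}$ and $\chi_\cS$ depend only on $u_{\cS'}$. By (\ref{eq:claim}), the probabilities of any value of $u_{\cS'}$ under $\pi_\cA$ and $\pi_{\cl(\cS)}$ differ by a factor of at most
\[
\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{n_0}\le1+3n^{-2\omega}.
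\]
The lemma follows.
\end{IEEEproof}

\subsection{Bounding Long Parities via Triangulation}
A parity that cannot be shortened should be almost unbiased. To prove this, we find many independent local changes that reverse its sign. They come from Algorithm~\ref{alg}, which is an unweighted, parallel form of the column-wise greedy search in \cite{TSS}. Let $R$ be a constant with $2(1-1/d_c)^{R-1}\le1/(2d_c)$.

\begin{algorithm}
\caption{Triangulation in Rounds}\label{alg}
\begin{algorithmic}[1]
\STATE {\bf Input:} A set $\cA_0$ of checks;
\FOR{$k=1$ to $R$}
\STATE For each $j\in\cA_{k-1}$ with a neighbor that is private in $\cA_{k-1}$, select one such neighbor as the \emph{pivot} of $j$;
\STATE Let $\cA_k$ consist of the checks of $\cA_{k-1}$ that received no pivot;
\ENDFOR
\end{algorithmic}
\end{algorithm}

Apart from its own pivot, a check removed in round $k$ is adjacent only to non-pivots and to pivots of later rounds. The removed checks and their pivots thus form a triangular submatrix. No check of $\cA_R$ is adjacent to a pivot.

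\begin{lemma}\label{lem:decay}
There is a constant $\xi=\xi(\eta)>0$ such that, for every $\phi\in\cG$ and $\cS=\cS_\phi$,
\[
\big|\E_{\pi_{\cl(\cS)}}\chi_\cS\big|\le e^{-\xi|\cS|}.
\]
\end{lemma}
\begin{IEEEproof}
Run Algorithm~\ref{alg} on $\cA_0=\cl(\cS)$. Lemma~\ref{lem:cl}b gives $|\cA_1|\le2|\cS|$. By Corollary~\ref{cor:exp}, each round removes at least a $1/d_c$ fraction of the remaining checks. Hence $|\cN(\cA_R)|\le|\cS|/2$.

\emph{Step 1: Local changes.} For each non-pivot $i\notin\cN(\cA_R)$, define a word $z^i$ as follows. Set bit $i$ to $1$ and all other non-pivots to $0$. Then solve for the pivots by back substitution, from round $R$ down to round $1$. The word $z^i$ satisfies every check in $\cA_0$, and its support lies within distance $2R$ of $i$ in the Tanner graph.

\emph{Step 2: Many of these changes reverse the sign.} Start with $\cS$ and go through the rounds in increasing order. Whenever the current set contains the pivot of a check $j$ of the current round, add $\cN(j)$ to it modulo 2. The final set $\tilde\cS$ contains no pivot, and it defines the same parity $\phi$. Thus $|\tilde\cS|\ge|\cS|$, by the minimality of $\cS$. For each of the at least $|\cS|/2$ variables $i\in\tilde\cS\setminus\cN(\cA_R)$, we have
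\[
\chi_\cS(z^i)=\chi_{\tilde\cS}(z^i)=-1.
\]

\emph{Step 3: Independence.} Choose greedily a subset $\mathcal I$ of these variables at pairwise distances greater than $4R+2$. Since the degrees are bounded, $|\mathcal I|$ is at least a positive constant times $|\cS|$. The words $z^i$, $i\in\mathcal I$, have disjoint supports, and no check is adjacent to two of these supports.

Partition the support of $\pi_{\cA_0}$ into cosets $\{u+\sum_{i\in\mathcal I}b_iz^i\}$. On a coset, each factor $q_{i'}$ or $f_j$ depends on at most one of the bits $b_i$. These bits are therefore conditionally independent.

Changing $b_i$ alters a bounded number of factors. On the support of $\pi_{\cA_0}$, we have $\eta/2\le q_{i'}\le1$ and $\eta2^{1-d_c}\le f_j\le(2/\eta)^{d_c}$. So the probabilities of the two values of $b_i$ differ by at most a constant factor $\Lambda=\Lambda(\eta)>1$. On the coset, $\chi_\cS=\pm\prod_{i\in\mathcal I}(-1)^{b_i}$. Its conditional mean is thus at most $\big(\frac{\Lambda-1}{\Lambda+1}\big)^{|\mathcal I|}$ in absolute value, and the lemma follows.
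\end{IEEEproof}

\subsection{Approximating the Fundamental Polytope}
We can now show that tightening removes very little of the fundamental polytope.

\begin{theorem}\label{thm:lift}
For every $\eta\in(0,1/2)$ there is an $\omega>0$ such that the following holds for all typical graphs of sufficiently large length $n$. If $1\le t\le\omega\log n$, then for every $x\in\cP$ there is an $x'\in\cP_t$ with $|x'_i-x_i|\le\eta$ for all but at most $\sqrt n$ indices $i$.
\end{theorem}
\begin{IEEEproof}
Use the constant $\omega$ and the distributions $\pi_\cA$ defined above, and let $w=\log^2n$. Define
\[
L_0(\phi)=\begin{cases}\E_{\pi_{\cl(\cS_\phi)}}\chi_{\cS_\phi}&\text{if }|\phi|\le w,\\ 0&\text{otherwise.}\end{cases}
\]
Put $L(1)=1$, and $L(\phi)=(1-\eta)L_0(\phi)$ for $\phi\ne1$. We show that $L$ is $t$-consistent. Fix a subgroup $\cU$ of order at most $2^t\le n^\omega$.

\emph{Step 1: One set of checks for the whole subgroup.} Let $\cU_0$ be the subgroup generated by the elements $\phi\in\cU$ with $|\phi|\le w$. Choose a basis $\phi_1,\ldots,\phi_s$ of $\cU_0$ among these elements, so that $s\le t$. Each $\phi\in\cU_0$ has a unique expression $\prod_{k\in\mathcal K}\phi_k$, and hence $|\phi|\le tw$.

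The set $\cS_\phi+\sum_{k\in\mathcal K}\cS_{\phi_k}$ is a dual codeword of weight at most $2tw$. By T3, it equals $\partial\cB_\phi$ for some $\cB_\phi$ with $|\cB_\phi|\le2tw$. Let
\[
\cA=\bigcup_{\phi\in\cU_0}\big(\cl(\cS_\phi)\cup\cB_\phi\big).
\]
By Lemma~\ref{lem:cl}a, $|\cA|\le2^t(2D+2)tw\le n_0$.

\emph{Step 2: An approximate distribution on $\cC$.} Draw $u$ from $\pi_\cA$. Then draw $c$ uniformly among the codewords with $\phi_k(c)=\chi_{\cS_{\phi_k}}(u)$ for $k=1,\ldots,s$. Such codewords exist because the $\phi_k$ are independent. Let $\nu$ be the law of $c$.

Since $u$ satisfies the checks in every $\cB_\phi$, we have $\phi(c)=\chi_{\cS_\phi}(u)$ for all $\phi\in\cU_0$. For $\phi\in\cU_0$ with $|\phi|\le w$, Lemma~\ref{lem:peel} gives $|\E_\nu\phi-L_0(\phi)|\le3n^{-2\omega}$. For $\phi\in\cU_0$ with $|\phi|>w$, Lemmas~\ref{lem:peel} and~\ref{lem:decay} give $|\E_\nu\phi|\le3n^{-2\omega}+e^{-\xi w}$. For $\phi\in\cU\setminus\cU_0$, the parity $\phi(c)$ is uniform given $u$, so $\E_\nu\phi=0=L_0(\phi)$. Therefore
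\begin{equation}\label{eq:err}
|\E_\nu\phi-L_0(\phi)|\le4n^{-2\omega}\qquad\text{for all }\phi\in\cU.
\end{equation}

\emph{Step 3: Exact repair.} Let $g=\sum_{\phi\in\cU}(L_0(\phi)-\E_\nu\phi)\,\phi$. By (\ref{eq:err}), $|g|\le4n^{-\omega}\le\eta$ everywhere on $\cC$. Hence
\[
\nu'(c)=(1-\eta)\nu(c)+\frac{\eta+(1-\eta)g(c)}{|\cC|}
\]
is nonnegative. The parities are orthonormal under the uniform distribution on $\cC$, and $L_0(1)=1$. It follows that $\nu'$ has total mass $1$ and that $\E_{\nu'}\phi=L(\phi)$ for every $\phi\in\cU$. Thus $L$ is $t$-consistent.

Let $x'\in\cP_t$ be the point defined by $L$. If $\cl(\{i\})=\emptyset$, then $L_0(\chi_i)=1-2q_i(1)$. In this case, $x'_i=(1-\eta)q_i(1)+\eta/2$, which is within $\eta$ of $x_i$. Lemma~\ref{lem:cl}c completes the proof.
\end{IEEEproof}

\section{Analysis of the Decoding Threshold}
\subsection{Failure by a Linear Margin}
Theorem~\ref{thm:lift} changes the cost of a point by a small multiple of $n$, whereas LP decoding can fail by a much smaller margin. We show that a little extra noise turns every failure into one with a linear margin. This step plays the role of the LP excess lemma of \cite{BGU} and of asymptotic strength in \cite{BA}.

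Call $y\in\mathbb{R}^n$ \emph{$M$-moderate} if the $k$th largest of the numbers $|y_i|$ is at most $M\log(en/k)$, for every $k$. Such a vector satisfies
\[
\|y\|_2^2\le M^2n\int_0^1\log^2(e/s)\,ds=5M^2n.
\]

\begin{lemma}\label{lem:margin}
For all $M,b>0$ there is a $\zeta>0$ such that the following holds for large $n$. If $y$ is $M$-moderate and $y^Tx\le0$ for some nonzero $x\in\cP$, then $(y-b\one)^T\hat x\le-\zeta n$ for some $\hat x\in\cP$.
\end{lemma}
\begin{IEEEproof}
We use only one parity inequality from each check, namely the one that singles out its largest coordinate:
\begin{equation}\label{eq:cone}
2\max_{i\in\cN(j)}x_i\le\sum_{i\in\cN(j)}x_i.
\end{equation}
Let $x_{(k)}$ be the $k$th largest coordinate of $x$, and let $F(k)=x_{(1)}+\cdots+x_{(k)}$.

\emph{Step 1: The largest coordinates carry little mass.} Fix $k\le\alpha n$. Let $\tau=x_{(k)}$ and $z_i=\max(x_i-\tau,0)$. For each of the at most $d_vk$ checks adjacent to the $k$ largest coordinates, (\ref{eq:cone}) gives
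\[
2\max_{i\in\cN(j)}z_i\le\sum_{i\in\cN(j)}z_i+d_c\tau.
\]
Sum over these checks. By Corollary~\ref{cor:exp}, the left-hand side becomes
\[
2\int_0^\infty|\cN(\{i:z_i>s\})|\,ds\ge\frac{10}9d_v\|z\|_1.
\]
The right-hand side becomes at most $d_v\|z\|_1+d_vd_ck\tau$. Hence $\|z\|_1\le9d_ck\tau$.

Since $F(k)=\|z\|_1+k\tau$, we obtain $x_{(k)}\ge\kappa F(k)/k>0$, where $\kappa=1/(9d_c+1)$. Equivalently, $F(k-1)\le(1-\kappa/k)F(k)$. Iterating this inequality up to $\lfloor\alpha n\rfloor$ gives
\begin{equation}\label{eq:flat}
F(k)\le\Big(\frac{2k}{\alpha n}\Big)^{\kappa}\|x\|_1,\qquad1\le k\le\alpha n.
\end{equation}

\emph{Step 2: Truncation.} Choose a constant $\beta\in(0,\alpha/2)$ so small that
\[
(4\beta/\alpha)^\kappa\le\frac12
\qquad\text{and}\qquad
M(2/\alpha)^\kappa\int_0^{2\beta}s^{\kappa-1}\log(e/s)\,ds\le\frac b4.
\]
Take $k=\lceil\beta n\rceil$, define $\tau$ and $z$ as above, and let $v=x-z$, so that $v_i=\min(x_i,\tau)$. By (\ref{eq:flat}), $\|v\|_1\ge\|x\|_1/2$. The vector $z$ is supported on the $k$ largest coordinates of $x$. Using the rearrangement inequality, the bound $x_{(r)}\le F(r)/r$, and (\ref{eq:flat}), we get
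\[
y^Tv\le-y^Tz\le\sum_{r=1}^kM\log(en/r)\frac{F(r)}r\le\frac b4\|x\|_1\le\frac b2\|v\|_1.
\]
Since $\|v\|_1\ge k\tau$, it follows that $(y-b\one)^Tv\le-bk\tau/2$.

Let $\hat x=v/(2\tau)$. The inequalities (\ref{eq:parity}) with $|\cV|=1$ state that each coordinate is at most the sum of the others in its check. Truncation and scaling preserve this property. Those with $|\cV|\ge3$ hold because $0\le\hat x_i\le1/2$. So $\hat x\in\cP$, and the lemma holds with $\zeta=b\beta/4$.
\end{IEEEproof}

\subsection{Equality of Thresholds}
\begin{theorem}\label{thm:main}
Consider the BSC or the AWGN channel, and two noise levels $p<p'$. There is an $\omega>0$ such that the following holds for every $\delta>0$ and all typical graphs of sufficiently large length $n$. If decoding over $\cP$ fails with probability at least $\delta$ at noise level $p$, then, for $1\le t\le\omega\log n$, decoding over $\cP_t$ fails with probability at least $1-\delta$ at noise level $p'$.
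\end{theorem}
\begin{IEEEproof}
We couple the received vectors $y$ and $y'$ at the two noise levels. On the BSC, change each $+1$ in $y$ to $-1$ independently with probability $\rho=(p'-p)/(1-p)$. This gives $\E[y'\mid y]=(1-\rho)y-\rho\one$. On the AWGN channel, set $y'=\one+(p'/p)(y-\one)$. In both cases,
\begin{equation}\label{eq:drift}
\E[y'\mid y]=a(y-b\one)
\end{equation}
for constants $a,b>0$. Given $y$, the coordinates of $y'$ are independent and have variance at most $1$.

Choose $M$ so that $\Pr[|y_1|>Ms]\le e^{-2s}$ for all $s\ge1$. The probability that $y$ is not $M$-moderate is at most
\[
\sum_{k=1}^n\binom nk\Big(\frac k{en}\Big)^{2k}\le\sum_{k=1}^n\Big(\frac k{en}\Big)^k=o(1).
\]

Suppose that $y$ is $M$-moderate and that decoding over $\cP$ fails on $y$. Let $\hat x$ and $\zeta$ be as in Lemma~\ref{lem:margin}. Theorem~\ref{thm:lift} gives $x'\in\cP_t$ with $\|x'-\hat x\|_2^2\le\eta^2n+\sqrt n$. We fix $\eta$, and with it $\omega$, in terms of $M$, $b$, and $\zeta$ only. For small enough $\eta$, the Cauchy--Schwarz inequality yields
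\[
(y-b\one)^Tx'\le-\zeta n+(\sqrt5M+b)\sqrt n\,\sqrt{\eta^2n+\sqrt n}\le-\zeta n/2.
\]
The point $x'$ depends only on $y$. By (\ref{eq:drift}) and Chebyshev's inequality, $y'^Tx'\le-a\zeta n/4$ with conditional probability $1-O(1/n)$.

Hence $V(y')=\min_{x\in\cP_t}y'^Tx$ is at most $-a\zeta n/4$ with probability at least $\delta-o(1)$. Changing one coordinate of $y'$ by $\Delta$ changes $V$ by at most $|\Delta|$. The Efron--Stein inequality therefore gives $\mathrm{Var}\,V=O(n)$. By Chebyshev's inequality, we first get $\E V\le-a\zeta n/5$, and then $V<0$ with probability $1-O(1/n)$. The decoder fails whenever $V<0$.
\end{IEEEproof}

The answer to the threshold question now follows.

\begin{corollary}\label{cor:thr}
Let $3\le d_v<d_c$ and $2\le t=o(\log n)$. For every sequence of typical $(d_v,d_c)$-regular codes, on the BSC and on the AWGN channel, every relaxation $\mathcal Q$ with $\cP_t\subseteq\mathcal Q\subseteq\cP$ has the same threshold as $\cP$. This includes any intersection of $\cP$ with relaxations of the following kinds: $o(\log n)$ rounds of the Sherali--Adams or Lov\'asz--Schrijver hierarchy, all redundant parity checks, and linear realizations with local constraints of dimension $o(\log n)$.
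\end{corollary}
\begin{IEEEproof}
Success over $\cP$ implies success over $\mathcal Q$, which implies success over $\cP_t$. Let $p'$ exceed the threshold of $\cP$, and choose $p$ strictly between the two. At noise level $p$, the failure probability of $\cP$ is bounded away from zero along a subsequence. By Theorem~\ref{thm:main}, the failure probability of $\cP_t$ at noise level $p'$ tends to one along this subsequence. The last sentence follows from Lemma~\ref{lem:dom}.
\end{IEEEproof}

The same argument applies to worst-case errors.

\begin{corollary}
For every $\rho\in(0,1)$ there is an $\omega>0$ such that the following holds for typical graphs of large length and $1\le t\le\omega\log n$. If decoding over $\cP$ fails on some pattern of $k$ bit errors, then decoding over $\cP_t$ fails on some pattern of at most $k+\rho n$ bit errors.
\end{corollary}
\begin{IEEEproof}
Let $y\in\{\pm1\}^n$ be the failing received vector, which is $1$-moderate. Change each $+1$ to $-1$ independently with probability $\rho/2$. As in the proof of Theorem~\ref{thm:main}, the new vector has negative cost at some $x'\in\cP_t$ with probability $1-o(1)$. At most $\rho n$ coordinates are changed, also with probability $1-o(1)$.
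\end{IEEEproof}

\subsection{Discussion}
By Corollary~\ref{cor:thr}, every upper bound on the basic LP threshold of typical codes carries over to the tightened decoders. For example, the bound $1/d_c$ of Vontobel and Koetter \cite{VK} for the BSC holds for $o(\log n)$ rounds, for all the degrees considered here. In this range of rounds, it improves the Sherali--Adams bounds of \cite{GL}. The corollary concerns thresholds only, so it is consistent with the gains that redundant checks give at short block lengths \cite{TS}, \cite{ZS}.

The choice of channel matters. On the erasure channel, $\cP_2$ already performs ML decoding. Indeed, for a $2$-consistent $L$, the parities with $L(\phi)=1$ form a subgroup. If the unerased bits determine the codeword, this subgroup is all of $\cG$. The proof of Theorem~\ref{thm:main} does not apply there, because additional erasures do not produce the negative drift in (\ref{eq:drift}).

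\section{Conclusion}
We have shown that, for random regular LDPC codes, lift-and-project LP hierarchies of polynomial size have exactly the threshold of the basic LP decoder on the BSC and the AWGN channel. Redundant checks and auxiliary parities with small local constraints do not change this. The main step was to lift an arbitrary pseudocodeword, after a small perturbation, by peeling and triangulating small sets of checks.

Two questions remain open. First, Lemma~\ref{lem:peel} applies to sets of $n^{\Omega(1)}$ checks, but the final repair adds up $2^t$ errors, which limits us to $t=O(\log n)$. It would be interesting to know whether the threshold stays unchanged for $n^{\Omega(1)}$ rounds. Second, the means that we construct need not form a positive semidefinite moment matrix. Our method therefore does not decide whether a fixed level of the Lasserre hierarchy improves the threshold.

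\appendix[Proof of Lemma~\ref{lem:typ}]
We use the configuration model, in which the $nd_v$ variable sockets are matched uniformly at random to the $md_c$ check sockets. The resulting graph is simple with probability bounded away from zero, and it is then uniformly distributed. It suffices to show that each property holds with probability $1-o(1)$ in this model.

For $v\le n/d_c^2$ and $k\ge0$, the expected number of sets of $v$ nodes that span at least $v+k$ edges is at most
\begin{equation}\label{eq:first}
\Big(\frac{2en}v\Big)^v2^{d_cv}\Big(\frac{d_cv}n\Big)^{v+k}=B^v\Big(\frac{d_cv}n\Big)^k.
\end{equation}
The three factors on the left account for the choice of the nodes, the choice of $v+k$ of their variable sockets, and the probability that all of these are matched into the chosen checks.

\emph{T1.} Take $k=\lfloor Kv/\log(n/v)\rfloor+1$. Since $d_cv/n\le(v/n)^{1/2}$ and $k\ge1$, the bound (\ref{eq:first}) is at most
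\[
B^v(v/n)^{k/4}(v/n)^{1/4}\le B^ve^{-Kv/4}(v/n)^{1/4}=2^{-v}(v/n)^{1/4}.
\]
The sum over $v$ is $O(n^{-1/4})$.

\emph{T2.} Take $k=0$. The expected number of variables in question is at most
\[
\sum_{v\le(\log n)/K}vB^v=O(n^{1/4}\log^2n),
\]
and Markov's inequality applies.

\emph{T3.} Let $H$ be the binary entropy function, and fix $\cA$ with $|\cA|=\sigma m$, where $\alpha\le\sigma\le1-\alpha$. The variable sockets matched to $\cA$ form a uniformly random set $\mathcal X$ of size $\sigma d_vn$. There are at least $e^{d_vnH(\sigma)}/(d_vn+1)$ such sets. We count those for which $|\partial\cA|\le\sqrt n$.

Arrange the sockets in $d_v$ layers, each containing one socket of every variable. If $\sigma\le1/2$, select a layer in which $\mathcal X$ has at least $\sigma n$ elements. Otherwise, select one in which it has at most $\sigma n$. In either case, there are at most $e^{(d_v-1)nH(\sigma)}$ possibilities for the part of $\mathcal X$ outside the selected layer. This part and the set $\partial\cA$ together determine $\mathcal X$. There are $d_v$ choices for the layer and $e^{o(n)}$ choices for $\partial\cA$. Hence
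\[
\Pr\big[|\partial\cA|\le\sqrt n\big]\le e^{-nH(\sigma)+o(n)}.
\]
There are at most $e^{mH(\sigma)}$ sets $\cA$ of this size. A union bound shows that, with probability at least $1-e^{-(n-m)H(\alpha)+o(n)}$, every $\cA$ with $|\partial\cA|\le\sqrt n$ has $|\cA|<\alpha m$ or $|\cA|>(1-\alpha)m$.

Consider the second case. If $d_v$ is odd, the sum of all checks is the set of all variables. Then $|\partial\cA|\ge n-d_c\alpha m\ge n/2$, which is impossible. If $d_v$ is even, the sum of all checks is empty, so we may replace $\cA$ by its complement. Thus we may assume that $|\cA|<\alpha m\le\alpha n$. Corollary~\ref{cor:exp}, which uses only T1, then gives $|\partial\cA|\ge\frac{10}9|\cA|$. This proves T3. \hfill$\blacksquare$

\end{document}
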